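\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\hU}{\widehat{\mathbf{U}}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large Explicit Wiener--Hopf factorization for all symmetric stable processes.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
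\end{center}

\begin{abstract}
Caballero, Pardo and P\'erez found the Wiener--Hopf factorization of the L\'evy process which underlies the norm of an isotropic stable process. We remove the assumption of isotropy. For a symmetric stable process in $\R^d$ with an arbitrary non-degenerate spectral measure, we factorize the exponent of the underlying Markov additive process. The factors are given by gamma functions and by the polynomials on the sphere which are orthogonal with respect to the characteristic exponent or its reciprocal. We obtain the laws of the ascending ladder process, of the exit position from a ball and of the point of closest reach to the origin. The ascending ladder height is always the same subordinator as in the isotropic case, and this property characterizes the symmetric processes among the strictly stable ones.

\medskip
\noindent{\sc Key words and phrases}: Anisotropic stable processes, Lamperti--Kiu representation, Wiener--Hopf factorization, first exit time, orthogonal polynomials.

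\medskip
\noindent MSC subject classifications: 60G18, 60G51, 60G52, 60J45.
\end{abstract}

\section{Introduction and preliminaries.}

Fix $d\ge2$ and $\alpha\in(0,2)$. Let $Z=(Z_t,t\ge0)$ be a L\'evy process in $\R^d$, with law $\p_x$ when issued from $x$, such that
\[
\e_0\big[e^{i\eta\cdot Z_t}\big]=e^{-t\psi(\eta)},\qquad
\psi(\eta)=\int_{\Sp}|\eta\cdot\phi|^\alpha\Lambda(\ud\phi)=|\eta|^\alpha a(\arg\eta).
\]
Here $\Sp$ is the unit sphere, $\arg x=x/|x|$, and $\Lambda$ is a finite symmetric measure which is not carried by a hyperplane. Every genuinely $d$-dimensional symmetric $\alpha$-stable process has this form \cite{Sa}. The function $a$ is continuous, even and strictly positive, and it is constant precisely when $Z$ is isotropic. No regularity is required of $\Lambda$; for instance, $Z$ may have independent coordinates. Throughout, we write
\[
s=\alpha/2,\qquad b=1/a,\qquad R_t=|Z_t|,\qquad B_r=\{x:|x|<r\},
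\]
\[
\tau_r^+=\inf\{t\ge0:R_t>r\},\qquad \tau_r^-=\inf\{t\ge0:R_t<r\}.
\]

The process $Z$ has transition densities. Since $\alpha<d$, it is transient and points are polar \cite{Be,Sa}, so $m=\inf_{t\ge0}R_t$ is a.s.\ positive under $\p_x$, $x\neq0$. By scaling,
\[
\p_x(R_t<|x|)=\p_0\big(2x\cdot Z_1+t^{1/\alpha}|Z_1|^2<0\big)\longrightarrow 1/2\qquad\text{as }t\downarrow0 .
\]
By the zero-one law, each point of a sphere $\partial B_r$ is therefore regular for both its interior and its exterior.

According to the Lamperti--Kiu representation \cite{ACGZ}, for $x\ne0$ we may write
\[
Z_t=e^{\xi_{A_t}}\Theta_{A_t},\qquad A_t=\int_0^tR_u^{-\alpha}\ud u,
\]
where $(\xi,\Theta)$ is a Markov additive process (MAP) on $\R\times\Sp$. This means a Markov process whose transition function is invariant under translations of the first coordinate. When $a\equiv1$, $\xi$ is itself a L\'evy process. The main result of Caballero, Pardo and P\'erez \cite[Theorem 7]{CPP} is that its exponent factorizes as
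\begin{equation}\label{cpp}
-\log\e\big[e^{-\lambda(\xi_1-\xi_0)}\big]=2^\alpha\kappa(d-\alpha-\lambda)\,\kappa(\lambda),\qquad
\kappa(\lambda)=\frac{\Gamma((\lambda+\alpha)/2)}{\Gamma(\lambda/2)},\qquad\lambda\in i\R,
\end{equation}
where $\kappa$ is the Laplace exponent of the ascending ladder height process. Their proof starts from the exit laws of Blumenthal, Getoor and Ray \cite{BGR}. Those laws are not available for general $a$, and $R$ need not be Markovian. What becomes of (\ref{cpp}) in that case?

Formula (\ref{cpp}) has been extended in several ways. The scalar exponent belongs to the hypergeometric classes of \cite{KP,KPW}. For $d=1$, Kyprianou \cite{K} and Kyprianou, Rivero and \c{S}eng\"ul \cite{KRS2} factorized the $2\times2$ matrix exponent of $(\xi,\Theta)$, and this is why we leave that dimension aside. For $d\ge2$, Kyprianou, Rivero and Satitkanitkul \cite{KRS3} factorized the MAP of the \emph{isotropic} process and found the law of its point of closest reach. Theirs is the closest work to ours. Removing isotropy from the MAP analysis of stable processes is raised as an open problem, in the setting of cones, in \cite[Section 7.3]{KRSY}.

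A few identities are known without isotropy. Ryznar \cite{Ry} proved that $\e_x[\tau_r^+]$ is always a multiple of $(r^2-|x|^2)_+^{\alpha/2}$. Mora, Rondi, Scardia and Tolotti \cite{MRST} proved, for continuous anisotropic Riesz kernels, that the equilibrium measure of a ball does not depend on the anisotropy. These two results correspond to degree zero in Theorem \ref{exit} below. Kulczycki and Ryznar \cite{KR} obtained two-sided estimates for the density of the norm at the exit from a ball, for equations driven by independent stable coordinates.

We shall prove that, for every symmetric stable process, the operator-valued exponent $\bPsi_\lambda$ of $(\xi,\Theta)$ satisfies
\[
\bPsi_\lambda=2^\alpha\,\bk_{d-\alpha-\lambda}^{\mathsf T}\;a\;\bk_\lambda .
\]
Here $\bk_\lambda$ is the exponent of the ascending ladder MAP, which we compute as a finite triangular matrix on the polynomials of each degree. The operators involved do not commute, so the radial infimum leads to a second factorization, which we compute too.

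Section 2 identifies $\bPsi_\lambda$. Section 3 solves the exit and entrance problems for balls, and Section 4 gives the law of the point of closest reach. The two factorizations form our main result, Theorem \ref{WH} in Section 5. Section 6 shows that symmetry is exactly the condition under which the ladder height of \cite{CPP} persists. We do not compute the factors of non-symmetric processes.

We end this section with the polynomials that will be needed. Let $\sigma$ be the uniform probability on $\Sp$, let $|\Sp|=2\pi^{d/2}/\Gamma(d/2)$, and let $\langle f,g\rangle=\int fg\,\ud\sigma$, without complex conjugation. Denote by $\cP_n$ the space of homogeneous polynomials of degree $n$, and by $\cP$ the space of restrictions of polynomials to $\Sp$. As spaces of functions on $\Sp$, $\cP_{n-2}\subset\cP_n$. For a continuous even function $w>0$ on $\Sp$, put
\[
\cH_n^w=\{q\in\cP_n:\ \langle wq,p\rangle=0\ \text{ for all }p\in\cP_{n-2}\},
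\]
where $\cP_{-1}=\cP_{-2}=\{0\}$. Then $\cP=\bigoplus_n\cH^w_n$, orthogonally in $L^2(w\sigma)$. The corresponding projections $\Pi_n^w$ are obtained by the Gram--Schmidt procedure from the moments of $w$. The space $\cH_n=\cH_n^1$ consists of the usual spherical harmonics. Finally, define on $\cP$ the operators
\[
\D_w(u,v)=\sum_{n\ge0}(-1)^{\lfloor n/2\rfloor}\frac{\Gamma((n+u)/2)}{\Gamma((n+v)/2)}\,\Pi_n^w ,
\]
which are meromorphic in $u$ and $v$. Clearly
\begin{equation}\label{Drules}
\D_w(u,v)\D_w(v,u)=\mathrm{Id},\qquad
\big\langle w\,\D_w(u,v)f,\D_w(v,u)g\big\rangle=\langle wf,g\rangle .
\end{equation}
We use the notation $(z)_j=z(z+1)\cdots(z+j-1)$ and $\widehat h(\eta)=\int e^{-i\eta\cdot x}h(x)\ud x$.

\section{The underlying Markov additive process of $Z$.}

The generator and the potential operator of $Z$ are
\[
\cL h(x)=c_\alpha\int_\Sp\int_0^\infty\big(h(x+t\phi)+h(x-t\phi)-2h(x)\big)\frac{\ud t}{t^{1+\alpha}}\Lambda(\ud\phi),
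\qquad Gh(x)=\e_x\int_0^\infty h(Z_t)\ud t,
\]
for a constant $c_\alpha>0$. For a function $f$ on $\Sp$, set $f_\lambda(x)=|x|^{-\lambda}f(\arg x)$. The process $e^\xi\Theta$ has generator $|x|^\alpha\cL$. The exponent and the potential of the MAP are thus the operators
\[
\bPsi_\lambda f(\theta)=-\cL f_\lambda(\theta),\qquad
\bR_\lambda f(\theta)=\e_\theta\int_0^\infty e^{-\lambda\xi_t}f(\Theta_t)\ud t=Gf_{\lambda+\alpha}(\theta),\qquad\theta\in\Sp.
\]
Note that $|\theta\pm t\phi|\ge|1-t|$. Hence, for $f\in\cP$ and $-\alpha<\re\lambda<1$, the integral defining $\bPsi_\lambda f(\theta)$ converges absolutely, with a bound uniform in $\theta$, and is holomorphic in $\lambda$. When $a\equiv1$, $\bPsi_\lambda1$ is the left-hand side of (\ref{cpp}).

\begin{theorem}\label{exponent}
Let $f,g\in\cP$. For $-\alpha<\re\lambda<1$,
\begin{equation}\label{Psi}
\langle\bPsi_\lambda f,g\rangle=2^\alpha\big\langle a\,\D_1(d-\lambda,\lambda)f,\ \D_1(\lambda+\alpha,d-\alpha-\lambda)g\big\rangle .
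\end{equation}
For $0<\re\lambda<d-\alpha$, we have $\bR_\lambda f\in L^1(\sigma)$ and
\begin{equation}\label{Res}
\langle\bR_\lambda f,g\rangle=2^{-\alpha}\big\langle b\,\D_1(d-\alpha-\lambda,\lambda+\alpha)f,\ \D_1(\lambda,d-\lambda)g\big\rangle .
\end{equation}
\end{theorem}

\begin{proof}
Let $Y\in\cH_k$ and $\varphi_Y(x)=Y(x)e^{-|x|^2/2}$. We use two classical formulas \cite[Chapter IV]{SW}. The first is $\widehat{\varphi_Y}=(2\pi)^{d/2}(-i)^k\varphi_Y$. The second is that, for $0<\re\lambda<d$,
\[
\widehat{Y_\lambda}=c_k(\lambda)Y_{d-\lambda},\qquad
c_k(\lambda)=(-i)^k2^{d-\lambda}\pi^{d/2}\frac{\Gamma((k+d-\lambda)/2)}{\Gamma((k+\lambda)/2)} .
\]
Testing against $\varphi_Y$ in polar coordinates shows that, for $h,h'\in L^1(\sigma)$,
\begin{equation}\label{hom}
\widehat{h_\lambda}=h'_{d-\lambda}\quad\Longrightarrow\quad\langle h',Y\rangle=c_k(\lambda)\langle h,Y\rangle .
\end{equation}

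Let $h$ be either integrable or of the form $f_\mu$ with $0<\re\mu<d$. For a Schwartz function $\varphi$,
\[
\int h(x+y)\varphi(x)\ud x=(2\pi)^{-d}\int e^{i\eta\cdot y}\,\widehat h(\eta)\widehat\varphi(-\eta)\ud\eta .
\]
Take second differences in $y$ and integrate against the L\'evy measure. This gives $-\widehat{\cL f_\lambda}=\psi\widehat{f_\lambda}$ for $0<\re\lambda<\min(1,d-\alpha)$. Fubini's theorem applies because the integral defining $\cL f_\lambda(x)$ is absolutely bounded by a multiple of $|x|^{-\re\lambda-\alpha}$.

Integrating instead against $\p_0(Z_t\in\ud y)$, and then in $t$, gives
\begin{equation}\label{Ghat}
\widehat{Gh}=\widehat h/\psi
\end{equation}
when $h$ is integrable, and when $h=f_{\lambda+\alpha}$ with $0<\re\lambda<d-\alpha$. Indeed, in both cases $\widehat h/\psi$ is locally integrable. The same computation for the majorant $|h|$, respectively $|x|^{-\re\lambda-\alpha}$, and for Gaussian $\varphi$ shows that $G|h|$ is locally integrable and tempered. This justifies the interchange, and it also shows that $\bR_\lambda f\in L^1(\sigma)$.

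By scaling, $-\cL f_\lambda=(\bPsi_\lambda f)_{\lambda+\alpha}$ and $Gf_{\lambda+\alpha}=(\bR_\lambda f)_\lambda$. For $f\in\cH_l$ and $g\in\cH_k$, (\ref{hom}) now yields
\[
\langle\bPsi_\lambda f,g\rangle=\frac{c_l(\lambda)}{c_k(\lambda+\alpha)}\langle af,g\rangle,\qquad
\langle\bR_\lambda f,g\rangle=\frac{c_l(\lambda+\alpha)}{c_k(\lambda)}\langle bf,g\rangle .
\]
Both expressions vanish unless $k-l$ is even, and then $i^{k-l}=(-1)^{\lfloor k/2\rfloor+\lfloor l/2\rfloor}$. This is (\ref{Res}) and, after analytic continuation, (\ref{Psi}).
\end{proof}

\section{Exit and entrance laws: balls.}

For $p\in\cP_n$, $\beta>-1$ and $r>0$, define $\Phi^\beta_rp(x)=0$ for $|x|\ge r$, and for $|x|<r$ set
\begin{equation}\label{Phi}
\Phi_r^\beta p(x)=\frac{(-1/2)^n}{\Gamma(n+\beta+1)}\,p(\nabla)(r^2-|x|^2)^{n+\beta}
=\sum_{0\le l\le n/2}\frac{(-1/4)^l}{l!}\,\frac{(r^2-|x|^2)^{\beta+l}}{\Gamma(\beta+l+1)}\,\Delta^lp(x).
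\end{equation}
The second equality is Hobson's formula $p(\nabla)F(|x|^2)=\sum_l\frac{2^{n-2l}}{l!}F^{(n-l)}(|x|^2)\Delta^lp(x)$; see \cite{Ho}. Put $\delta_\pm=(d\pm\alpha)/2$. Since $\beta>-1$, the derivative in (\ref{Phi}) is also the distributional derivative of $(r^2-|x|^2)_+^{n+\beta}$. Sonine's integral \cite[6.567.1]{GR} then gives, for $t>0$ and $\omega\in\Sp$,
\begin{equation}\label{Phihat}
\widehat{\Phi_r^{\pm s}p}\,(t\omega)=(-i)^n\pi^{d/2}\,2^{\delta_\pm}\,r^{n+\delta_\pm}\,t^{-\delta_\pm}J_{n+\delta_\pm}(rt)\,p(\omega).
\end{equation}
With $C_n^\delta$ the Gegenbauer polynomial, introduce
\[
T_r^\pm p(x)=\frac{2^{\pm\alpha}\Gamma(\delta_\pm)}{\Gamma(d/2)}\,r^n\int_\Sp a(\omega)^{\pm1}p(\omega)\,C_n^{\delta_\pm}(x\cdot\omega/r)\,\sigma(\ud\omega).
\]
This is a polynomial in $x$. Its part of degree $n$ is a positive multiple of $\int a^{\pm1}p\,(x\cdot\omega)^n\ud\sigma$, which vanishes identically only if $p=0$. As $n$ and $p$ vary, the $T^+_rp$ therefore span all polynomials on $\R^d$, and so do the $T_r^-p$. The lower-order terms of $C_n^{\delta_\pm}(x\cdot\omega/r)$ belong to $\cP_{n-2}$ as functions of $\omega$. This gives the observation on which the paper rests:
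\begin{equation}\label{indep}
\text{$T_r^+q$ for $q\in\cH_n^a$, and $T_r^-q$ for $q\in\cH_n^b$, do not depend on $r$.}
\end{equation}

Identities which send weighted polynomials to polynomials, like the next one, are known for the fractional Laplacian \cite{DKK,AJS}, and for $d=2$, $\alpha=1$ in anisotropic elasticity \cite{Wi}. The proof uses the classical orthogonality of Bessel functions.

\begin{lemma}\label{key}
The tempered distribution whose Fourier transform is $\psi^{\pm1}\widehat{\Phi_r^{\pm s}p}$ coincides with $T_r^\pm p$ on $B_r$.
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. Write $\delta=\delta_\pm>0$ and $w=a^{\pm1}$. By (\ref{Phihat}), the value of the distribution at $\varphi\in C_c^\infty(B_1)$ is
\begin{equation}\label{pair}
\frac{(-i)^n2^{\delta+1-d}}{\Gamma(d/2)}\int_0^\infty t^{\delta-1}J_{n+\delta}(t)\int_\Sp w(\omega)p(\omega)\widehat\varphi(-t\omega)\,\sigma(\ud\omega)\,\ud t .
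\end{equation}
Gegenbauer's expansion of a plane wave \cite[8.534]{GR} gives
\[
\widehat\varphi(-t\omega)=2^\delta\Gamma(\delta)t^{-\delta}\sum_{l\ge0}i^l(l+\delta)J_{l+\delta}(t)\varphi_l(\omega),\qquad
\varphi_l(\omega)=\int C_l^\delta(x\cdot\omega)\varphi(x)\ud x .
\]
The function $C_l^\delta(x\cdot\omega)$ is $O(l^{2\delta-1})$ on $B_1$. It is an eigenfunction of $\Delta-(x\cdot\nabla)^2-2\delta\,x\cdot\nabla$ with eigenvalue $-l(l+2\delta)$. Repeated integration by parts thus shows that $\sup_\Sp|\varphi_l|$ decays faster than any power of $l$.

As $w$ is even, $\langle wp,\varphi_l\rangle=0$ when $l-n$ is odd. When $l-n$ is even, \cite[6.538.2]{GR} states that
\[
\int_0^\infty J_{n+\delta}(t)J_{l+\delta}(t)\frac{\ud t}{t}=\frac{\mathbf 1_{\{l=n\}}}{2(n+\delta)} .
\]
By Cauchy--Schwarz, the integral of the absolute value is at most $1/(2\delta)$, so we may integrate term by term. Hence (\ref{pair}) equals $2^{2\delta-d}\Gamma(\delta)\Gamma(d/2)^{-1}\langle wp,\varphi_n\rangle=\int\varphi\,T_1^\pm p\,\ud x$.
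\end{proof}

We can now evaluate the Green operator of a ball, and the entrance law into a ball, on every polynomial.

\begin{theorem}\label{exit}
For $p\in\cP_n$, $r>0$ and every $x\in\R^d$,
\begin{align}
\e_x\int_0^{\tau_r^+}T_r^+p(Z_t)\,\ud t&=\Phi_r^sp(x),\label{inner}\\
\e_x\big[T_r^-p(Z_{\tau_r^-});\,\tau_r^-<\infty\big]&=G\Phi_r^{-s}p(x).\label{outer}
\end{align}
\end{theorem}

\begin{proof}
Both sides of (\ref{inner}) vanish if $|x|\ge r$, so let $|x|<r'<r$. The function $\Phi=\Phi_r^sp$ is continuous with compact support. If $\chi_\varepsilon$ is a mollifier supported in $B_\varepsilon$, Lemma \ref{key} gives $-\cL(\Phi*\chi_\varepsilon)=(T_r^+p)*\chi_\varepsilon$ on $B_{r-\varepsilon}$. Apply Dynkin's formula at the integrable time $\tau_{r'}^+$ and let $\varepsilon\to0$, to obtain
\[
\Phi(x)=\e_x\big[\Phi(Z_{\tau_{r'}^+})\big]+\e_x\int_0^{\tau_{r'}^+}T_r^+p(Z_t)\ud t .
\]
Let $r'\uparrow r$. The first term on the right tends to $0$. Moreover $\tau_{r'}^+\uparrow\tau_r^+$ a.s., by quasi-left-continuity and the regularity of $\partial B_r$. This proves (\ref{inner}).

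By (\ref{Ghat}) and Lemma \ref{key}, $G\Phi_r^{-s}p=T_r^-p$ on $B_r$ outside a Lebesgue null set $N$. We show that the equality holds at every $x\in\overline{B_r}$. Under $\p_x$ there are a.s.\ rational times $t\downarrow0$ with $Z_t\in B_r\setminus N$, by regularity and the existence of transition densities. It therefore suffices to know that $t\mapsto G\Phi_r^{-s}p(Z_t)$ is a.s.\ right-continuous.

For $p=1$ this holds because $G\Phi^{-s}_r1$ is excessive \cite[Theorem II.2.12]{BG}. So $G\Phi_r^{-s}1$ is constant on $\overline{B_r}$, and by the strong Markov property it is bounded on $\R^d$. For general real $p$ we have $|\Phi_r^{-s}p|\le C\Phi_r^{-s}1$. Hence $G\Phi_r^{-s}p$ is a difference of bounded excessive functions, and it is again right-continuous along paths. Finally, $\Phi_r^{-s}p$ vanishes off $B_r$, so the strong Markov property at $\tau_r^-$ gives (\ref{outer}).
\end{proof}

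For $q\in\cH_n^a$ and $\rho>0$, set $U^q(x,\rho)=2\rho^{1-\alpha-n}\Phi_\rho^{s-1}q(x)$. By (\ref{Phi}),
\begin{equation}\label{Uq}
U^q(x,\rho)=\widetilde q(x/\rho)\,U^1(x,\rho),\qquad
U^1(x,\rho)=\frac{2\rho^{1-\alpha}}{\Gamma(s)}(\rho^2-|x|^2)^{s-1}\mathbf 1_{\{|x|<\rho\}},
\end{equation}
where $\widetilde q$ is a polynomial which equals $q$ on $\Sp$. From (\ref{indep}), (\ref{inner}) and the strong Markov property we get
\begin{equation}\label{two}
\e_x\big[\Phi_\rho^sq(Z_{\tau_r^+})\big]=\Phi_\rho^sq(x)-\Phi_r^sq(x),\qquad \rho>r .
\end{equation}
The function $\rho\mapsto\Phi_\rho^sq(y)$ is absolutely continuous with derivative $\rho^{\alpha+n}U^q(y,\rho)$. By Fubini's theorem, (\ref{two}) thus becomes
\begin{equation}\label{harm}
\e_x\big[U^q(Z_{\tau_r^+},\rho)\big]=U^q(x,\rho)\qquad\text{for a.e. }\rho>r .
\end{equation}

\begin{corollary}\label{radial}
For $|x|<r<y$, and whatever the spectral measure,
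\[
\p_x\big(R_{\tau_r^+}\in\ud y\big)=\frac2\pi\sin\Big(\frac{\pi\alpha}2\Big)\Big(\frac{r^2-|x|^2}{y^2-r^2}\Big)^{\alpha/2}\frac{y\,\ud y}{y^2-|x|^2}.
\]
\end{corollary}

\begin{proof}
For $\lambda>0$ and $x'\ne0$, a beta integral gives $\int_0^\infty\rho^{-\lambda}U^1(x',\rho)\ud\rho=|x'|^{-\lambda}/\kappa(\lambda)$. By (\ref{harm}),
\begin{equation}\label{mellin}
\e_x\big[R_{\tau_r^+}^{-\lambda}\big]=\kappa(\lambda)\int_r^\infty\rho^{-\lambda}U^1(x,\rho)\ud\rho .
\end{equation}
The right-hand side does not involve $a$. The law is therefore that of the isotropic case, which is the stated one by \cite{BGR} and \cite[Theorem 4]{CPP}.
\end{proof}

\section{Entrance laws: the point of closest reach.}

Let $x\ne0$. As $r\downarrow m$, the times $\tau_r^-$ increase, and they stay bounded by transience. The \emph{point of closest reach}
\[
Z_*=\lim_{r\downarrow m}Z_{\tau_r^-}
\]
is thus well defined, and $|Z_*|=m$. From now on we write
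\[
\delta=\frac{d-\alpha}2,\qquad c_*=\frac{\Gamma(d/2)}{\Gamma(\delta)\langle b,1\rangle},
\]
and $\Omega$ is a random point of $\Sp$ with law $b\,\sigma/\langle b,1\rangle$. The following moments determine the law of $Z_*$.

\begin{theorem}\label{closest}
For $x\ne0$, $q\in\cH_n^b$ and $z\ge0$,
\begin{equation}\label{pcr}
\e_x\big[|Z_*|^zq(Z_*)\big]=K_n(z)\,\e\big[q(\Omega)\,|x\cdot\Omega|^z(x\cdot\Omega)^n\big],
\end{equation}
where
\[
K_n(z)=\frac{2^{n+z}\,\Gamma(1+z/2)\,\Gamma(n+\delta+z/2)}{\Gamma(\delta)\,\Gamma(n+z+1)} .
\]
\end{theorem}

\begin{proof}
By continuity we may assume $z>0$. By (\ref{indep}), $\check q=2^\alpha c_*T_r^-q$ is a homogeneous polynomial of degree $n$ which does not depend on $r$. It equals $1$ when $q=1$. Put
\[
F_r(x)=\e_x\big[\check q(Z_{\tau_r^-});\,m<r\big],\qquad
v_z^q(x)=z\int_0^\infty r^{z-1}\big(\check q(x)-F_r(x)\big)\ud r .
\]
We have $|\check q(x)-F_r(x)|\le C|x|^n\mathbf 1_{\{r<|x|\}}$, and $v_z^q$ is homogeneous of degree $n+z$. Note also that $v_z^1(x)=\e_x[m^z]$.

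\smallskip
\emph{Step 1: $v_z^q$ equals the right-hand side of (\ref{pcr}).} The Markov property gives
\[
\big|F_r(x)-\e_x[F_r(Z_t)]\big|\le2\|F_r\|_\infty\,\p_x(\tau_r^-\le t).
\]
This tends to $0$ with $t$, locally uniformly in $|x|>r$, and $x\mapsto\e_x[F_r(Z_t)]$ is continuous. Hence $F_r$ is continuous on $\{|x|>r\}$, and $v_z^q$ is continuous on $\Sp$. It is therefore enough to compare coefficients against spherical harmonics.

Let $Y\in\cH_k$ and $I(r)=\int F_r\varphi_Y\,\ud x$, with $\varphi_Y$ as in Section 2. By (\ref{outer}), $F_r=2^\alpha c_*G\Phi_r^{-s}q$. By (\ref{Ghat}) and (\ref{Phihat}), $I(r)$ is then a multiple of $\langle bq,Y\rangle$. This vanishes unless $k=n+2j$ for an integer $j\ge0$. In that case, with $\nu=n+\delta$,
\[
I(r)=C_Y\,r^\nu\int_0^\infty t^{\nu-1+2j}J_\nu(rt)e^{-t^2/2}\ud t,\qquad C_Y=(-1)^j2^sc_*|\Sp|\langle bq,Y\rangle .
\]
Use $\partial_r(r^\nu J_\nu(rt))=tr^\nu J_{\nu-1}(rt)$ and the integral representation \cite[6.631.10]{GR} of the Laguerre polynomials to get
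\[
I'(r)=C_Y\,2^jj!\,r^{2\nu-1}e^{-r^2/2}L_j^{\nu-1}(r^2/2).
\]
We have $\int_0^\infty u^{c-1}e^{-u}L_j^{\nu-1}(u)\ud u=\Gamma(c)(\nu-c)_j/j!$ for $c>0$, by \cite[7.414.11]{GR}. Since $I(\infty)=\int\check q\,\varphi_Y\ud x$, it follows that
\[
\int v_z^q\varphi_Y\ud x=z\int_0^\infty r^{z-1}\big(I(\infty)-I(r)\big)\ud r=\int_0^\infty r^zI'(r)\ud r
=C_Y2^{j+\nu-1+z/2}(-z/2)_j\,\Gamma(\nu+z/2).
\]
Writing the left-hand side in polar coordinates, we obtain
\begin{equation}\label{coef}
\langle v_z^q,Y\rangle=c_*\,\frac{(-1)^j(-z/2)_j\,\Gamma(n+\delta+z/2)}{\Gamma(n+j+(d+z)/2)}\,\langle bq,Y\rangle,\qquad k=n+2j,
\end{equation}
and $\langle v^q_z,Y\rangle=0$ for all other $k$.

On the other hand, by the Funk--Hecke formula the kernel $|\theta\cdot\omega|^z(\theta\cdot\omega)^n$ acts on each $\cH_k$ as a scalar. For $k=n+2j$, this is the classical multiplier of the cosine transform (or of its odd analogue), which follows from Rodrigues' formula and a beta integral:
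\[
\frac{\Gamma(d/2)\,\Gamma(n+z+1)}{2^{n+z}\,\Gamma(1+z/2-j)\,\Gamma(n+j+(d+z)/2)} .
\]
As $\Gamma(1+z/2)/\Gamma(1+z/2-j)=(-1)^j(-z/2)_j$, the right-hand side of (\ref{pcr}) has the same coefficients as $v_z^q$.

\smallskip
\emph{Step 2: an exact identity.} Fix $x$ and $\beta>0$, and write $D_r=\check q(x)-F_r(x)$. For $|y|\le r$,
\[
v^q_{z+\beta}(y)=(z+\beta)\int_0^r\rho^{z+\beta-1}\big(F_r(y)-F_\rho(y)\big)\ud\rho .
\]
The strong Markov property gives $\e_x[F_\rho(Z_{\tau_r^-});m<r]=F_\rho(x)$ for $\rho\le r$. Hence
\[
\e_x\big[v^q_{z+\beta}(Z_{\tau_r^-});\,m<r\big]=(z+\beta)\int_0^r\rho^{z+\beta-1}D_\rho\,\ud\rho-r^{z+\beta}D_r .
\]
Integration against $\beta r^{-\beta-1}\ud r$ yields
\begin{equation}\label{exact}
\int_0^\infty\beta r^{-\beta-1}\e_x\big[v^q_{z+\beta}(Z_{\tau_r^-});\,m<r\big]\ud r
=\big((z+\beta)-\beta\big)\int_0^\infty r^{z-1}D_r\,\ud r=v_z^q(x).
\end{equation}

\smallskip
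\emph{Step 3: the limit $\beta\to\infty$.} By the duplication and Stirling formulas,
\[
K_n(z+\beta)\sim\sqrt\pi\,\Gamma(\delta)^{-1}(\beta/2)^{\delta-1/2}\sim K_0(\beta).
\]
The probability measures proportional to $|\theta\cdot\omega|^\beta b(\omega)\sigma(\ud\omega)$ concentrate at $\pm\theta$, uniformly in $\theta\in\Sp$. At both of these points, $q(\omega)|\theta\cdot\omega|^z(\theta\cdot\omega)^n$ equals $q(\theta)$. Set $h(y)=|y|^zq(y)$. Step 1 then shows that
\[
\big|v^q_{z+\beta}(y)-h(y)v_\beta^1(y)\big|\le\varepsilon_\beta|y|^{n+z}v^1_\beta(y)\quad\text{for all }y\neq0,\qquad\text{with }\varepsilon_\beta\to0 .
\]
Insert this in (\ref{exact}). Use $v^1_\beta(y)=\e_y[m^\beta]$, the strong Markov property and $|Z_{\tau^-_r}|\le|x|$. We find
\[
\Big|\,v_z^q(x)-\e_x\int_m^\infty h(Z_{\tau_r^-})\,\beta m^\beta r^{-\beta-1}\ud r\,\Big|\le\varepsilon_\beta|x|^{n+z}.
\]
The probability measure $\beta m^\beta r^{-\beta-1}\ud r$ on $(m,\infty)$ concentrates at $m$. By bounded convergence, $v_z^q(x)=\e_x[h(Z_*)]$.
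\end{proof}

\begin{corollary}\label{inf}
For $x\ne0$ and $z\ge0$,
\[
\e_x[m^z]=\frac{\sqrt\pi\,\Gamma(\delta+z/2)}{\Gamma(\delta)\Gamma((1+z)/2)}\,\e\big[|x\cdot\Omega|^z\big],\qquad
\e_x[Z_*]=(d-\alpha)\,\e\big[(x\cdot\Omega)\Omega\big].
\]
In particular, $m$ has the law of $|x\cdot\Omega|$ when $d=2$ and $\alpha=1$. In general, if $Z_0$ has law $\sigma$, then $m$ and $\arg Z_*$ are independent, $m^2$ has the $\mathrm{Beta}(\delta,\alpha/2)$ law, and $\arg Z_*$ has the law of $\Omega$.
\end{corollary}

\begin{proof}
The two formulas are the cases $n=0$ and $n=1$ of (\ref{pcr}). Suppose that $Z_0$ has law $\sigma$, and take $Y=1$ in Step 1. For $q=1$, (\ref{coef}) gives the moments of the stated beta law. For $q\in\cH_n^b$ with $n\ge1$, we get $\e[m^\mu q(\arg Z_*)]=0=\e[q(\Omega)]$ for $\mu>n$. This extends to all $\mu>0$ by analyticity. As the spaces $\cH^b_n$ span $\cP$, the claim follows.
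\end{proof}

Thus the law of the overall infimum found in \cite[Corollary 2]{CPP} holds for every symmetric stable process, provided that the initial direction is uniform.

\section{Wiener--Hopf factorization.}

By an \emph{ascending ladder process} of $(\xi,\Theta)$ we mean a MAP $(H,\Theta^+)$ with the following properties: $H$ is strictly increasing, its closed range is that of the running supremum of $\xi$, and
\[
e^{H_t}\Theta_t^+=Z_{\tau^+_{\exp H_t}},\qquad t\ge0 .
\]
Its time scale depends on a choice of local time at the supremum, which is made in Lemma \ref{ladder}. The two factors will be the following operators on $\cP$:
\[
\bk_\lambda=\D_a(\lambda+\alpha,d-\lambda)\,\D_1(d-\lambda,\lambda),\qquad
\hU_\mu=\D_b(d-\alpha+\mu,-\mu)\,\D_1(-\mu,d+\mu).
\]
Written out, for $Y\in\cH_k$ and with sums over $n,j\ge0$,
\begin{align}
\bk_\lambda Y&=\sum_{n+2j=k}(-1)^j\Big(\frac{n+d-\lambda}2\Big)_j\,\frac{\Gamma((n+\lambda+\alpha)/2)}{\Gamma((k+\lambda)/2)}\,\Pi_n^aY,\label{kap}\\
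\hU_\mu Y&=\sum_{n+2j=k}(-1)^j\Big(\frac{n-\mu}2\Big)_j\,\frac{\Gamma((n+d-\alpha+\mu)/2)}{\Gamma((k+d+\mu)/2)}\,\Pi_n^bY.\label{Uhat}
\end{align}
Both operators preserve each of the finite-dimensional spaces $\cP_k$. They are holomorphic in the half-planes $\re\lambda>-\alpha$ and $\re\mu>\alpha-d$, respectively.

\begin{theorem}\label{WH}
Let $Z$ be any genuinely $d$-dimensional symmetric $\alpha$-stable process, with $d\ge2$ and $0<\alpha<2$, and let $f,g\in\cP$.

\smallskip
\noindent{\rm(i)} The exponent of $(\xi,\Theta)$ factorizes as
\begin{equation}\label{WH1}
\langle\bPsi_\lambda f,g\rangle=2^\alpha\big\langle a\,\bk_\lambda f,\ \bk_{d-\alpha-\lambda}\,g\big\rangle,\qquad-\alpha<\re\lambda<1 .
\end{equation}
There is an ascending ladder process $(H,\Theta^+)$ with exponent $\bk$, that is,
\begin{equation}\label{ladexp}
\e_\theta\big[e^{-\lambda H_t}f(\Theta_t^+)\big]=\big(e^{-t\bk_\lambda}f\big)(\theta),\qquad\theta\in\Sp,\ t\ge0,\ \re\lambda\ge0 .
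\end{equation}
In particular, $H$ is a subordinator with the Laplace exponent $\kappa$ of (\ref{cpp}).

\smallskip
\noindent{\rm(ii)} The potential of $(\xi,\Theta)$ factorizes as
\begin{equation}\label{WH2}
\langle\bR_\lambda f,g\rangle=2^{-\alpha}\big\langle b\,\hU_{\lambda+\alpha-d}f,\ \hU_{-\lambda}\,g\big\rangle,\qquad0<\re\lambda<d-\alpha .
\end{equation}
The factor $\hU$ is the transform of the position of the MAP at its overall infimum:
\begin{equation}\label{desc}
\int_\Sp g(\theta)\,\e_\theta\big[m^\mu f(\arg Z_*)\big]\sigma(\ud\theta)=c_*\big\langle bf,\hU_\mu g\big\rangle,\qquad\re\mu>\alpha-d .
\end{equation}
\end{theorem}

The descending factor was essentially found in Section 4. For the ascending one, we first construct the ladder process and then compute its potential.

\begin{lemma}\label{ladder}
There is an ascending ladder process such that, under each $\p_x$ with $x\neq0$, $H$ is a subordinator with Laplace exponent $\kappa$ issued from $\log|x|$.
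\end{lemma}

\begin{proof}
Let $H'$ be a subordinator with exponent $\kappa$ issued from $\log|x|$. It has no drift, no killing and an infinite L\'evy measure \cite[Lemma 3]{CPP}, whose tail we denote by $\overline\Pi$. For $u\ge\log|x|$, set
\[
\ell'_u=\inf\{t:H'_t>u\},\qquad O'_u=H'_{\ell'_u},\qquad O_u=\log R_{\tau^+_{e^u}} .
\]
The beta integral in the proof of Corollary \ref{radial} shows that $U^1(x,\rho)\ud\rho$ is the potential measure of $e^{H'}$. By the strong Markov property of $H'$, $\e[\exp(-\lambda O'_{\log r})]$ is therefore the right-hand side of (\ref{mellin}). So $O_u$ and $O'_u$ have the same law, which depends on $x$ only through $|x|$. By the strong Markov properties of $Z$ and $H'$, the processes $O$ and $O'$ are then Markovian with the same transition kernels. Both are right-continuous, and hence they have the same law.

The jumps of $O'$ have the same sizes as those of $H'$. By the law of large numbers for the Poisson process of jumps, a.s.\ for all $u$,
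\[
\ell'_u=\lim_{\varepsilon\downarrow0}\ \overline\Pi(\varepsilon)^{-1}\,\#\big\{v\in(\log|x|,u]:\ O'_v-O'_{v-}>\varepsilon\big\}.
\]
Define $\ell_u$ from $O$ by the same formula, with $\ell_u=0$ for $u\le\log|x|$, and put $H_t=\inf\{u:\ell_u>t\}$. Then $(O,\ell,H)$ has the law of $(O',\ell',H')$. In particular $\ell$ is continuous, $\ell_{H_t}=t$ and $O_{H_t}=H_t$. The closed range of $H$ is that of $O$, which is that of the running supremum of $\log R$.

Let $S_t=\tau^+_{\exp H_t}$ and $\Theta^+_t=\arg Z_{S_t}$, so that $Z_{S_t}=e^{H_t}\Theta_t^+$. The variable $\ell_u$ is determined by the path of $Z$ up to $\tau^+_{e^u}$, and
\[
\{S_t<v\}=\bigcup_{u\in\mathbb Q}\{\ell_u>t,\ \tau_{e^u}^+<v\}.
\]
Hence $S_t$ is a stopping time. For $u\ge H_t$, the functional $\ell_u$ of the path shifted by $S_t$ equals $\ell_u-t$. Thus $(Z_{S_t},t\ge0)$ is a Markov process. The construction commutes with scaling, so $(H,\Theta^+)$ is a MAP.
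\end{proof}

\begin{lemma}\label{potential}
For $\re\lambda>0$, let $\bU_\lambda f(\theta)=\e_\theta\int_0^\infty e^{-\lambda H_t}f(\Theta_t^+)\ud t$. Then
\begin{equation}\label{pot}
\bU_\lambda q(\theta)=\int_1^\infty\rho^{-\lambda}U^q(\theta,\rho)\ud\rho,\qquad q\in\cH_n^a,\ \theta\in\Sp,
\end{equation}
and $\bU_\lambda\bk_\lambda$ is the identity on $\cP$.
\end{lemma}

\begin{proof}
Let $\varepsilon\in(0,1)$, $r_k=e^{k\varepsilon}$ and $y_k=Z_{\tau^+_{r_k}}$. By (\ref{harm}), the right-hand side of (\ref{pot}) equals
\begin{equation}\label{sum}
\sum_{k\ge0}\e_\theta\int_{r_k}^{r_{k+1}}\rho^{-\lambda}U^q(y_k,\rho)\ud\rho .
\end{equation}
The integrand vanishes unless $r_k\le|y_k|<\rho\le r_{k+1}$. By (\ref{Uq}),
\[
\big|\rho^{-\lambda}U^q(y_k,\rho)-r_k^{-\lambda}q(\arg y_k)U^1(y_k,\rho)\big|\le C\varepsilon\,\rho^{-\re\lambda}U^1(y_k,\rho),
\]
where $C$ depends only on $q$, $\alpha$ and $\lambda$. By (\ref{harm}) with $q=1$, these errors contribute at most $C\varepsilon/\kappa(\re\lambda)$ to (\ref{sum}). Next, $\e_y[\ell_u]=\int_0^{e^u}U^1(y,\rho)\ud\rho$ by the proof of Lemma \ref{ladder}. The strong Markov property thus identifies $\int_{r_k}^{r_{k+1}}U^1(y_k,\rho)\ud\rho$ as the conditional expectation of $\ell_{(k+1)\varepsilon}-\ell_{k\varepsilon}$ given the path up to $\tau_{r_k}^+$. So (\ref{sum}) equals
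\[
\e_\theta\sum_{k\ge0}r_k^{-\lambda}q(\arg y_k)\big(\ell_{(k+1)\varepsilon}-\ell_{k\varepsilon}\big)+O(\varepsilon).
\]
The right-continuous function $u\mapsto Z_{\tau^+_{e^u}}$ has at most countably many discontinuities, and $\ell$ is continuous. The sums are dominated by a multiple of the integrable variable $\int_0^\infty e^{-u\re\lambda}\ud\ell_u$. As $\varepsilon\to0$, the last display therefore tends to
\[
\e_\theta\int_0^\infty e^{-\lambda u}q\big(\arg Z_{\tau^+_{e^u}}\big)\ud\ell_u=\bU_\lambda q(\theta).
\]
This proves (\ref{pot}).

Put $c=(n+\lambda)/2$. Integrating (\ref{Phi}) term by term gives
\[
\bU_\lambda q(\theta)=\sum_{0\le l\le n/2}\frac{(-1/4)^l}{l!}\,\frac{\Gamma(c-l)}{\Gamma(c+s)}\,\Delta^lq(\theta).
\]
Write $q=\sum_{k+2j=n}|x|^{2j}Y_k$ with $Y_k\in\cH_k$. On $\Sp$ we have
\[
\Delta^l\big(|x|^{2j}Y_k\big)=4^l(-j)_l\,(1-j-k-d/2)_l\,Y_k .
\]
Also $\Gamma(c-l)=(-1)^l\Gamma(c)/(1-c)_l$. By the Chu--Vandermonde identity, the coefficient of $Y_k$ in $\bU_\lambda q$ is
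\[
\frac{\Gamma(c)}{\Gamma(c+s)}\,{}_2F_1\big(-j,1-j-k-d/2;1-c;1\big)
=(-1)^j\Big(\frac{k+d-\lambda}2\Big)_j\frac{\Gamma((k+\lambda)/2)}{\Gamma((n+\lambda+\alpha)/2)} .
\]
In other words, $\bU_\lambda=\D_1(\lambda,d-\lambda)\,\D_a(d-\lambda,\lambda+\alpha)$ on $\cP$. By (\ref{Drules}), $\bU_\lambda\bk_\lambda=\mathrm{Id}$ outside a discrete set of values of $\lambda$, and by continuity for all $\lambda$ with $\re\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{WH}]
By definition,
\[
\bk_{d-\alpha-\lambda}=\D_a(d-\lambda,\lambda+\alpha)\,\D_1(\lambda+\alpha,d-\alpha-\lambda).
\]
By (\ref{Drules}), the two operators $\D_a$ on the right of (\ref{WH1}) cancel, and what remains is (\ref{Psi}). Similarly,
\[
\hU_{\lambda+\alpha-d}=\D_b(\lambda,d-\alpha-\lambda)\,\D_1(d-\alpha-\lambda,\lambda+\alpha),\qquad
\hU_{-\lambda}=\D_b(d-\alpha-\lambda,\lambda)\,\D_1(\lambda,d-\lambda),
\]
so (\ref{WH2}) reduces to (\ref{Res}).

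To prove (\ref{ladexp}), let $\re\lambda>0$ and denote its left-hand side by $Q_tf(\theta)$. By Lemma \ref{ladder}, $(Q_t)$ is a semigroup. For $f\in\cP_k$, Lemma \ref{potential} gives $f=\int_0^\infty Q_u\bk_\lambda f\,\ud u$, whence
\[
Q_tf(\theta)=f(\theta)-\int_0^tQ_u\bk_\lambda f(\theta)\,\ud u .
\]
For fixed $\theta$, this is a linear differential equation for the functional $f\mapsto Q_tf(\theta)$ on the finite-dimensional space $\cP_k$. Its unique solution is (\ref{ladexp}). The case $\re\lambda=0$ follows by continuity.

Finally, let $f\in\cH_n^b$ and $g\in\cH_k$. For real $\mu>n$, the left-hand side of (\ref{desc}) is $\langle v^f_{\mu-n},g\rangle$, by the proof of Theorem \ref{closest}. Comparing (\ref{coef}) with (\ref{Uhat}) gives (\ref{desc}) for such $\mu$. By the beta law in Corollary \ref{inf}, the left-hand side converges absolutely and is holomorphic for $\re\mu>\alpha-d$. Analytic continuation finishes the proof.
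\end{proof}

\begin{rem}
If $a\equiv1$, only the term $j=0$ survives in (\ref{kap}), and $\bk_\lambda$ acts on $\cH_k$ as multiplication by $\kappa(\lambda+k)$. Then (\ref{WH1}) with $f=g=1$ is (\ref{cpp}), and for general $f,g$ it is a diagonalized form of the factorization in \cite{KRS3}. For general $a$, the anisotropy first appears in degree two: for $Y\in\cH_2$,
\[
\bk_\lambda Y=\frac{\Gamma((\lambda+\alpha)/2)}{2\,\Gamma(1+\lambda/2)}\Big((\lambda+\alpha)Y-(d+\alpha)\frac{\langle a,Y\rangle}{\langle a,1\rangle}\Big).
\]
\end{rem}

\section{Laws at first passage and the role of symmetry.}

The ascending factor determines the joint law of the norm and the direction at the exit from a ball. The next formula takes the place of the Poisson kernel of \cite{BGR}.

\begin{proposition}
Let $|x|<r$, $f\in\cP$ and $\re\lambda>0$. Put $q_n=\Pi_n^a\bk_\lambda f$, which is zero for all but finitely many $n$. Then
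\[
\e_x\Big[R_{\tau_r^+}^{-\lambda}\,f\big(\arg Z_{\tau_r^+}\big)\Big]=2\sum_n\int_r^\infty\rho^{1-\alpha-n-\lambda}\,\Phi_\rho^{s-1}q_n(x)\,\ud\rho .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{potential} and scaling, $f_\lambda(y)=\sum_n\int_r^\infty\rho^{-\lambda}U^{q_n}(y,\rho)\ud\rho$ whenever $|y|\ge r$. Take $y=Z_{\tau_r^+}$ and apply (\ref{harm}).
\end{proof}

\begin{rem}
The class of processes considered here is invariant under invertible linear maps. All our results therefore apply with balls replaced by homothetic ellipsoids. In particular, they give the exit law of the isotropic process from an ellipsoid.
\end{rem}

We close by determining how far each scalar factor of (\ref{cpp}) extends. For the descending one, the average over the initial direction in Corollary \ref{inf} cannot be dropped.

\begin{proposition}
The function $\theta\mapsto\e_\theta[m]$ on $\Sp$ determines $a$ up to a constant factor. In particular, the law of $m$ under $\p_\theta$ is the same for all $\theta\in\Sp$ if and only if $Z$ is isotropic.
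\end{proposition}

\begin{proof}
Take $q=1$ and $z=1$ in (\ref{coef}). Since $(-1/2)_j\ne0$, the function determines $\langle b,Y\rangle/\langle b,1\rangle$ for every spherical harmonic $Y$ of even degree. As $b$ is even and continuous, it is determined up to a factor.
\end{proof}

For the ascending factor we enlarge the class of processes. In the last statement, $Z$ is any L\'evy process in $\R^d$, $d\ge2$, whose exponent satisfies $\psi(c\eta)=c^\alpha\psi(\eta)$ for $c>0$ and $\re\psi(\eta)>0$ for $\eta\ne0$.

\begin{theorem}
For such a strictly stable process, the following are equivalent.
\begin{itemize}
\item[{\rm(a)}] $Z$ is symmetric.
\item[{\rm(b)}] The formula of Corollary \ref{radial} holds.
\item[{\rm(c)}] For $|x|<1$, the law of $R_{\tau_1^+}$ under $\p_x$ depends only on $|x|$.
\end{itemize}
\end{theorem}

\begin{proof}
Only (c)$\Rightarrow$(a) remains to be shown. For $\theta\in\Sp$, the real process $\theta\cdot Z$ is strictly stable, with positivity parameter $\varrho(\theta)=\p_0(\theta\cdot Z_1>0)$. Since $Z_1$ has a density, $\varrho$ is continuous and $\varrho(\theta)+\varrho(-\theta)=1$.

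Suppose that $0<\varrho(\theta)<1$. Put $h_\varepsilon(y)=\big(|\theta+\varepsilon(y-\theta)|-1\big)/\varepsilon$ and, under $\p_0$,
\[
T_\varepsilon=\inf\{t:h_\varepsilon(Z_t)>0\},\qquad T=\inf\{t:\theta\cdot Z_t>1\}<\infty .
\]
By scaling, $(R_{\tau_1^+}-1)/\varepsilon$ under $\p_{(1-\varepsilon)\theta}$ has the law of $h_\varepsilon(Z_{T_\varepsilon})$. By convexity, $h_\varepsilon(y)$ decreases to $\theta\cdot y-1$ as $\varepsilon\downarrow0$, locally uniformly. Hence $T_\varepsilon$ increases to a stopping time $T'\le T$. Quasi-left-continuity gives $Z_{T_\varepsilon}\to Z_{T'}$, so $\theta\cdot Z_{T'}\ge1$. Since $\varrho(\theta)>0$, the process $\theta\cdot Z$ is regular upwards, and thus $T'=T$. It follows that $h_\varepsilon(Z_{T_\varepsilon})\to\theta\cdot Z_T-1$ a.s.

The ladder height process of $\theta\cdot Z$ is a stable subordinator of index $\gamma=\alpha\varrho(\theta)\in(0,1]$; see \cite[Chapter VIII]{Be}. The overshoot $\theta\cdot Z_T-1$ therefore has density $\pi^{-1}\sin(\pi\gamma)u^{-\gamma}(1+u)^{-1}$ if $\gamma<1$, and it is zero if $\gamma=1$. Its law determines $\varrho(\theta)$. By (c), the directions $\theta$ and $-\theta$ produce the same limit law, so $\varrho(\theta)=\varrho(-\theta)=1/2$.

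Thus $\varrho$ takes its values in $\{0,1/2,1\}$. As $\Sp$ is connected, $\varrho$ is constant, and hence equal to $1/2$. A real strictly stable law with positivity parameter $1/2$ is symmetric. So $\psi$ is real, and $Z$ is symmetric.
\end{proof}

\end{document}
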